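\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage[letterpaper,margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathsf{F}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\Inv}{\mathrm{Inv}}

\begin{document}

\title{Awareness of unawareness in standard and partial-state spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask when an agent in an event-based model can know that there is something of which she is unaware. Following [W.~H.~Holliday, Journal of Mathematical Economics (2025)], we take events to form a Boolean algebra and keep the axioms of [E.~Dekel, B.~Lipman, and A.~Rustichini, Econometrica 66 (1998) 159--173], with Plausibility restricted to knowable events. We also assume that awareness is closed under the epistemic operators and constant on information sets. First, these axioms accommodate the leading model of unawareness: after adding fully aware states if necessary, every structure of [A.~Heifetz, M.~Meier, and B.~Schipper, Journal of Economic Theory 130 (2006) 78--94] is a standard state-space model of the axioms in which all subsets are events. Second, standard state spaces preclude awareness of unawareness. If awareness is given by partitions and there is a coin toss that the agent does not observe, then she is aware of the event that she is unaware of something only when it is false. This result uses no form of Plausibility. Third, partial-state spaces escape the impossibility, and we determine exactly how far. With a coin toss, there is a full possibility frame satisfying the axioms in which the agent knows that she is unaware of something. With a countably infinite lottery in place of the coin toss, such a frame exists if and only if there is a measurable cardinal.
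\end{abstract}

\section{Introduction}\label{Intro}

An agent cannot point to a particular event of which she is unaware, since pointing to it would bring it to mind. Yet it seems that she can know that there is such an event. A firm that leaves a contract open to renegotiation, in case something happens that it has not thought of, appears to act on knowledge of this kind. With quantifiers over events, the knowledge in question is written $K\exists p\,Up$. It is the basic case of \textit{awareness of unawareness} (Halpern and R\^ego 2009, 2013; Schipper 2022).

Whether ordinary state spaces can represent even plain unawareness has been disputed since Dekel, Lipman, and Rustichini (1998) derived its impossibility from a short list of axioms. Most applications now use the structures of Heifetz, Meier, and Schipper (2006), or HMS, whose events do not form a Boolean algebra. Holliday (2025a) argues that the Boolean algebra can be kept. He models events as regular open sets of partial states, and he gives examples that satisfy the axioms of Dekel et al.\ once Plausibility is restricted to knowable events. He also suggests interpreting $K\exists p\,Up$ in frames where every regular open set is an event, which we call \textit{full}. Two questions remain. Does this escape from the impossibility theorem reach beyond individual examples? And is it compatible with awareness of unawareness?

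We answer both questions. In addition to Holliday's version of the axioms, we make two familiar assumptions. An agent who is aware of $E$ is aware of the events that she knows $E$ and that she is aware of $E$. And her awareness does not vary within an information set. We do not assume negative introspection for knowledge, so overconfident agents are allowed.

Our first result (Theorem \ref{HMSThm}) is that these axioms cover the whole class of HMS structures. Take such a structure in which each agent is fully aware at some state, as can always be arranged. Regard the union of its spaces as one state space, and let an agent be aware of an \textit{arbitrary} subset when that subset is invariant under projection to her level of awareness. We obtain a standard state-space model that satisfies all the axioms. It agrees with the original structure about knowledge and awareness of every nonempty HMS event. Thus plain unawareness, with any number of agents and levels, does not require giving up Boolean events.

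Our second result (Theorem \ref{StandardThm}) is that awareness of unawareness is different. Suppose there is a coin toss of which the agent is always aware and whose outcome she never learns. Then in every standard state space with awareness given by partitions, finite or infinite,
\begin{equation}A\,\exists p\,Up\;=\;\forall p\,Ap.\label{Headline}\end{equation}
The agent can entertain the thought that she is unaware of something only if she is aware of everything. So she can never know it, and she can never correctly believe it. The same holds for countably generated $\sigma$-algebras of events, such as the Borel sets of a Polish space, if the coin is replaced by an infinite lottery. These results use AU Introspection but no form of Plausibility.

Our third result (Theorems \ref{UltraThm} and \ref{ConstructionThm}) concerns full partial-state spaces. For every cardinal $\lambda\geq 2$, the following are equivalent:
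\begin{itemize}
\item some full frame with an unobserved lottery of size $\lambda$ satisfies the axioms and violates (\ref{Headline});
\item some nonprincipal ultrafilter is closed under intersections of $\lambda$ sets.
\end{itemize}
For finite $\lambda$, the second condition is a theorem of ZFC. Hence partial states can represent an agent whom no partitional state space can represent. For infinite $\lambda$, the second condition says that there is a measurable cardinal above $\lambda$. Hence for an agent who faces an infinite lottery, ZFC (if consistent) cannot prove that $K\exists p\,Up$ is satisfiable in any full frame obeying the axioms.

\subsection{Related models}

The closest work, besides Holliday's, is that of Fritz and Lederman (2015). They introduce the partitional models used below, observe that propositional quantifiers are easily added to them, and consider closure of awareness under the epistemic operators. They impose the axioms of Dekel et al.\ only at designated states. Theorem \ref{StandardThm} shows what happens to the quantifiers when AU Introspection holds at all states. Fukuda (2021) studies state spaces without that axiom.

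The positive accounts of awareness of unawareness by Halpern and R\^ego (2009, 2013) and Schipper (2022) quantify over sentences or over HMS events. Neither domain is a Boolean algebra, so our results do not conflict with theirs. Rathke (2026) argues that an agent cannot know whether she knows everything. His result is that $K\neg K\Omega=\varnothing$, which involves no awareness operator and is immediate in our setting, where $K\Omega=\Omega$.

HMS structures have previously been translated into models with awareness of sentences or of atomic formulas (Halpern and R\^ego 2008; Belardinelli and Rendsvig 2021). Belardinelli and Schipper (2023) add implicit knowledge to them while keeping the HMS events. Theorem \ref{HMSThm} instead extends the operators to the entire powerset, with ordinary complementation as negation.

Several techniques are borrowed. The diagonal argument for Theorem \ref{StandardThm} is modeled on the construction of a Bernstein set. That cardinality constrains attitudes toward all events is the lesson of Kaplan (1995), and Ding and Holliday (2020) use partial states to escape a related problem. The space of finite sequences used for Theorem \ref{ConstructionThm} is well known in topology (see Dow, Gubbi, and Szyma\'nski 1988). Ultrafilters mark the limits of Arrow's theorem in a similar way (Kirman and Sondermann 1972), and Bezhanishvili et al.\ (2021) characterize the existence of a measurable cardinal in topological modal logic. To our knowledge, neither ultrafilters nor large cardinals have previously been shown to be necessary for a form of awareness.

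\subsection{Organization}

Section \ref{Prelim} recalls the algebras and state spaces we need, and Section \ref{Model} states the axioms. Section \ref{Representation} represents HMS structures as standard state spaces. Section \ref{Main} contains the results on awareness of unawareness, and Section \ref{Conclusion} lists open questions. The longer proofs are in Appendix \ref{Proofs}. We work in ZFC.

\section{Preliminaries}\label{Prelim}

We write $\sqcap$, $\sqcup$, $\neg$, $\leq$, $0$, and $1$ for the operations, order, and bounds of a Boolean algebra.

\begin{definition}\label{Alg} An \textit{awareness algebra} is a triple $(\mathbb{B},L,A)$, where $\mathbb{B}$ is a Boolean algebra with $0\neq 1$ and $L$ and $A$ are unary operations such that for all $a,b\in\mathbb{B}$:
\begin{enumerate}
\item $L1=1$, $L(a\sqcap b)=La\sqcap Lb$, and $La\leq a$;
\item $A1=1$, $Aa=A\neg a$, and $Aa\sqcap Ab\leq A(a\sqcap b)$.
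\end{enumerate}
We set $Ka=La\sqcap Aa$ and $Ua=\neg Aa$. The algebra is \textit{full} if $\mathbb{B}$ is complete and $L$ preserves arbitrary meets. In a full algebra, awareness is \textit{completely closed} if $\bigsqcap_j Aa_j\leq A\bigsqcap_j a_j$ for every family $(a_j)$.
\end{definition}

As in Fagin and Halpern (1988), $L$ is implicit knowledge and $K$ is explicit knowledge. Part 2 implies that $Aa\sqcap Ab\leq Ac$ whenever $c$ is a Boolean combination of $a$ and $b$. We use this fact without comment.

Three kinds of state space give rise to awareness algebras. In each there is a correspondence $\mathcal{K}:\Omega\to\wp(\Omega)$ with $\omega\in\mathcal{K}(\omega)$, and $LE=\{\omega\mid\mathcal{K}(\omega)\subseteq E\}$. We attribute to a model the properties of its algebra.

\begin{definition} A \textit{partitional model} is a triple $(\Omega,\mathcal{K},\approx)$ in which $\approx$ assigns to each $\omega\in\Omega$ an equivalence relation $\approx_\omega$ on $\Omega$. Every subset of $\Omega$ is an event, and $\omega\in AE$ if and only if $E$ is a union of $\approx_\omega$-classes.
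\end{definition}

Up to isomorphism, the algebras of partitional models are exactly the atomic full algebras with completely closed awareness. In particular, they include all finite awareness algebras.

\begin{definition} A \textit{measurable model} consists of $\Omega$, $\mathcal{K}$, a $\sigma$-algebra $\Sigma$ of events, and a sub-$\sigma$-algebra $\Sigma_\omega\subseteq\Sigma$ for each $\omega$. We set $AE=\{\omega\mid E\in\Sigma_\omega\}$ and require that $\Sigma$ be closed under $L$ and $A$.
\end{definition}

For the third kind, let $(\Omega,\sqsubseteq)$ be a poset, and let $\dn\nu=\{\omega\mid\omega\sqsubseteq\nu\}$. A set $E\subseteq\Omega$ is \textit{regular open} if $E=\{\omega\mid\forall\omega'\sqsubseteq\omega\;\exists\omega''\sqsubseteq\omega'\colon\omega''\in E\}$. The regular open sets form a complete Boolean algebra $\mathcal{RO}$ in which meets are intersections. We write $\max(E)$ for the set of maximal elements of $E$.

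\begin{definition}\label{Frame} A \textit{full possibility frame} is a tuple $(\Omega,\sqsubseteq,\mathcal{A},\mathcal{K})$, where $(\Omega,\sqsubseteq)$ is a poset with a maximum $m$ and $\mathcal{A},\mathcal{K}:\Omega\to\wp(\Omega)$, such that for all $\omega,\omega',\nu\in\Omega$ and $E,E'\in\mathcal{RO}$:
\begin{enumerate}
\item every element of $E$ lies below an element of $\max(E)$;
\item $m\in\mathcal{A}(\omega)$; the set $\{\omega\mid\nu\in\mathcal{A}(\omega)\}$ is regular open; and $\nu\in\mathcal{A}(\omega)$ implies $\dn\nu\in\mathcal{RO}$;
\item if $\nu\in\mathcal{A}(\omega)$ and $\max(E\cap\dn\nu)\cup\max(E'\cap\dn\nu)\subseteq\mathcal{A}(\omega)$, then $\max((E\sqcup E')\cap\dn\nu)\subseteq\mathcal{A}(\omega)$;
\item $\omega\in\mathcal{K}(\omega)\in\mathcal{RO}$, and $\omega'\sqsubseteq\omega$ implies $\mathcal{K}(\omega')\subseteq\mathcal{K}(\omega)$;
\item if $\nu\in\mathcal{K}(\omega)$, then $\exists\omega'\sqsubseteq\omega\;\forall\omega''\sqsubseteq\omega'\;\exists\nu'\sqsubseteq\nu\colon\nu'\in\mathcal{K}(\omega'')$.
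\end{enumerate}
The events are the regular open sets, and $\omega\in AE$ if and only if $\max(E\cap\dn\nu)\cup\max(\neg E\cap\dn\nu)\subseteq\mathcal{A}(\omega')$ for all $\omega'\sqsubseteq\omega$ and $\nu\in\mathcal{A}(\omega')$.
\end{definition}

These are the epistemic possibility frames of Holliday (2025a) in which all regular open sets are events. We have omitted the belief correspondence, which may be taken to equal $\mathcal{K}$. The next lemma lets us argue algebraically.

\begin{lemma}\label{Duality} Up to isomorphism, the algebras of full possibility frames are exactly the full awareness algebras.
\end{lemma}

Finally, recall that an uncountable cardinal $\kappa$ is \textit{measurable} if it carries a nonprincipal ultrafilter closed under intersections of fewer than $\kappa$ sets. Measurable cardinals are inaccessible, so ZFC, if consistent, does not prove that one exists (Jech 2003, Chapters 10 and 12).

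\section{Model}\label{Model}

\subsection{Axioms}

\begin{definition}\label{Axioms} An awareness algebra is \textit{introspective} if for all $a$:
\begin{itemize}
\item AU Introspection: $Ua\leq UUa$;
\item Closure: $Aa\leq AAa$ and $Aa\leq AKa$;
\item Transparency: $Aa\leq LAa$ and $Ua\leq LUa$.
\end{itemize}
It is \textit{plausible} if it is introspective and also satisfies:
\begin{itemize}
\item Nontrivial Plausibility: if $Ka\neq 0$, then $Ua\leq\neg K\neg Ka$.
\end{itemize}
\end{definition}

AU Introspection is equivalent to $AAa\leq Aa$, so with Closure it gives $AAa=Aa$. It also gives KU Introspection, since $KUa\leq Ua\sqcap AUa=0$. The principles $K1=1$ and $Ua\leq\neg Ka$ hold in every awareness algebra. Thus a plausible algebra satisfies all the hypotheses of Theorem 1(i) of Dekel et al.\ (1998), except that Plausibility is weakened as proposed by Holliday (2025a). Closure says that an agent who can think about $a$ can think about her own knowledge and awareness of $a$. Transparency says that her awareness is the same throughout each information set.

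Call an event $d$ \textit{transparent} if $Ld=d$ and $L\neg d=\neg d$. The transparent events are closed under negation and finite meets. Indeed, if each $d_j$ is transparent, then $L\bigsqcap_jd_j=\bigsqcap_jd_j$, and $L\bigsqcup_j\neg d_j\geq\bigsqcup_jL\neg d_j=\bigsqcup_j\neg d_j$. The same computation works for arbitrary meets in a full algebra and for countable meets in a measurable model.

We also need the agent to be uncertain about something.

\begin{definition} A \textit{lottery of size} $\lambda\geq 2$ is a family $(z_n)_{n\in N}$ of pairwise disjoint events, with $|N|=\lambda$, such that $Az_n=1$ and $L\neg z_n=0$ for all $n\in N$.
\end{definition}

In words, the agent is always aware of each outcome and can never rule it out. Tomorrow's coin toss is a lottery of size $2$, and tomorrow's price, rounded to an integer, may be a countably infinite one.

\subsection{Awareness of unawareness}

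In a full algebra, the sentence $\forall p\,Ap$ expresses the event
\[\F=\bigsqcap_{a\in\mathbb{B}}Aa\]
of \textit{full awareness}, and $\exists p\,Up$ expresses $\neg\F$. In a measurable model whose $\sigma$-algebra is generated by $G_0,G_1,\dots$, we likewise let $\F=\{\omega\mid\Sigma_\omega=\Sigma\}=\bigcap_nAG_n$. In both cases $\F\leq A\F$.

\begin{definition} Such an algebra \textit{admits awareness of unawareness} if $\neg\F\sqcap A\neg\F\neq 0$, or equivalently, if $A\F\neq\F$.
\end{definition}

Under Transparency, $\F$ is transparent, so $K\neg\F=\neg\F\sqcap A\neg\F$. An introspective algebra therefore admits awareness of unawareness just in case $K\exists p\,Up$ is true somewhere. The following examples show that our impossibility theorem will need both the lottery and AU Introspection.

\begin{example} Let $\Omega$ have three elements, let $\mathcal{K}(\omega)=\{\omega\}$, and let the classes of $\approx_\omega$ be $\{\omega\}$ and $\Omega\setminus\{\omega\}$. Then
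\[A\{\omega\}=A(\Omega\setminus\{\omega\})=K\{\omega\}=\{\omega\}\quad\mbox{and}\quad K(\Omega\setminus\{\omega\})=\varnothing.\]
It follows that the model is plausible. Since $\F=\varnothing$, we have $K\neg\F=\Omega$. But this agent always knows the true state, so she faces no lottery.
\end{example}

\begin{example} Let $\Omega=\{0,1\}^2$ and $\mathcal{K}(\omega)=\Omega$, and let the agent always be aware of just the events that depend on the first coordinate. That coordinate is a lottery. Every axiom of Definition \ref{Axioms} holds except AU Introspection, and again $K\neg\F=\Omega$.
\end{example}

\section{Representation}\label{Representation}

An impossibility theorem is of little interest if its hypotheses already exclude the usual models of unawareness. We now show that ours include them.

\begin{definition}[Heifetz, Meier, and Schipper 2006, 2008] An \textit{HMS structure} consists of a complete lattice $(\mathcal{S},\preceq)$ of disjoint nonempty spaces, together with projections and possibility correspondences as follows. Let $\Omega=\bigcup\mathcal{S}$, and let $S(\omega)$ be the space containing $\omega$. For $S\preceq T$, there is a surjection $\omega\mapsto\omega_S$ from $T$ to $S$. These maps commute and are the identity when $S=T$. For $D\subseteq S$, let $D^\uparrow=\{\omega\mid S\preceq S(\omega)\mbox{ and }\omega_S\in D\}$. Each agent $i$ has a correspondence $\Pi_i:\Omega\to\wp(\Omega)\setminus\{\varnothing\}$ satisfying:
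\begin{itemize}
\item confinement: $\Pi_i(\omega)$ is included in a space $S_i(\omega)\preceq S(\omega)$;
\item generalized reflexivity: $\omega\in\Pi_i(\omega)^\uparrow$;
\item stationarity: if $\nu\in\Pi_i(\omega)$, then $\Pi_i(\nu)=\Pi_i(\omega)$;
\item preservation of ignorance: if $S\preceq S(\omega)$, then $\Pi_i(\omega)^\uparrow\subseteq\Pi_i(\omega_S)^\uparrow$;
\item preservation of knowledge: if $S\preceq S_i(\omega)$, then $\Pi_i(\omega)_S=\Pi_i(\omega_S)$.
\end{itemize}
An \textit{HMS event} is a pair $(D^\uparrow,S)$ with $D\subseteq S$. Agent $i$ knows it at $\omega$ if $\Pi_i(\omega)\subseteq D^\uparrow$, and she is aware of it at $\omega$ if $S\preceq S_i(\omega)$.
\end{definition}

Call the structure \textit{anchored} if for each $i$ there is an $\omega$ such that $S_i(\omega)$ is the top space. Any structure can be made anchored without altering the correspondences at its original states. Add to each space $S$ a new state $*_S$, let the new states project to one another, and set $\Pi_i(*_S)=\{*_S\}$.

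\begin{theorem}\label{HMSThm} For every anchored HMS structure, there are partitional models $(\Omega,\mathcal{K}_i,\approx^i)$ on the same set $\Omega$, with each $\mathcal{K}_i$ given by a partition, such that for all agents $i$ and $j$:
\begin{enumerate}
\item for every nonempty $D\subseteq S$, the sets $K_i(D^\uparrow)$ and $A_i(D^\uparrow)$ consist of the states at which $i$ knows, respectively is aware of, the HMS event $(D^\uparrow,S)$;
\item for every $E\subseteq\Omega$, we have $A_iA_jE=A_iE$, and if $K_jE\neq\varnothing$, then $A_iK_jE=A_iE$;
\item $(\Omega,\mathcal{K}_i,\approx^i)$ is plausible, and $A_iE=K_iE\cup K_i\neg K_iE$ whenever $K_iE\neq\varnothing$.
\end{enumerate}
\end{theorem}

Here $\neg$ is complementation in $\Omega$. The HMS negation of $(D^\uparrow,S)$ is recovered as the relative complement $S^\uparrow\setminus D^\uparrow$, and the only HMS events that become identified are the empty ones. By part 3, even the definition of awareness in terms of knowledge due to Modica and Rustichini (1994) holds for every knowable subset of $\Omega$.

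One can add a lottery of any size to these models. Replace each space $S$ by $S\times N$, let projections act on the first coordinate, and set $\Pi_i(\omega,n)=\Pi_i(\omega)\times N$. The sets $\Omega\times\{n\}$ then form a lottery for every agent.

\section{Impossibility and possibility}\label{Main}

Given an awareness algebra, let $V=\{Aa\mid a\in\mathbb{B}\}$. A lottery lets us combine several members of $V$ into a single event, one for each outcome.

\begin{lemma}\label{Basic} In an introspective algebra with a lottery $(z_n)_{n\in N}$:
\begin{enumerate}
\item each $v\in V$ is nonzero and transparent, and $Av=v$;
\item if $d$ is transparent and $Lx=0$, then $L(d\sqcup x)=d$;
\item if $v\in V$, then $K(\neg z_n\sqcup v)=v$ and $A(z_n\sqcap v)=v$;
\item if $v_n\in V$ for $n\in N$ and the join $e=\bigsqcup_n(z_n\sqcap v_n)$ exists, then $Ae\leq v_n$ for all $n$;
\item if $v,w\in V$ and $n\neq k$, then $A((z_n\sqcap v)\sqcup(z_k\sqcap w))=v\sqcap w$, so $V$ is closed under finite meets.
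\end{enumerate}
\end{lemma}

\begin{proof} For part 1, we noted above that $Av=v$, and $v$ is transparent by Transparency. Since $A0=1\neq 0$, we have $v\neq 0$.

For part 2, we have $d=Ld\leq L(d\sqcup x)$ and $L(d\sqcup x)\sqcap\neg d=L((d\sqcup x)\sqcap\neg d)\leq Lx=0$.

For part 3, let $x=\neg z_n\sqcup v$. Then $Lx=v$ by part 2, and $v=Az_n\sqcap Av\leq Ax$. Hence $Kx=v$. Since $Az_n=1$ and $x=\neg z_n\sqcup(z_n\sqcap v)$, Closure gives
\[v=Az_n\sqcap Av\leq A(z_n\sqcap v)\leq Ax\leq AKx=Av=v.\]

For part 4, since $e\sqcap z_n=z_n\sqcap v_n$, part 3 gives $Ae=Ae\sqcap Az_n\leq A(z_n\sqcap v_n)=v_n$.

For part 5, the inequality $\leq$ is part 4 for the lottery $(z_n,z_k)$. The inequality $\geq$ follows from part 3.
\end{proof}

By part 1, $A\F=\F$ if and only if $\F\in V$, which holds if and only if $V$ has a least element. So awareness of unawareness is possible exactly when $V$ has no least element.

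\subsection{Standard state spaces}

\begin{theorem}\label{StandardThm} No model of either of the following kinds admits awareness of unawareness:
\begin{enumerate}
\item an introspective partitional model with a lottery;
\item an introspective measurable model with a countably generated $\sigma$-algebra and a countably infinite lottery.
\end{enumerate}
\end{theorem}

For finite models, part 1 is immediate from Lemma \ref{Basic}.5. For infinite models, if $V$ had no least element, we could diagonalize to build an event $E$ for which $AE$ misses a set that meets every member of $V$.

The theorem covers any attitude that requires awareness. If $B$ is a belief or $p$-belief operator with $Ba\leq Aa$, then $B\neg\F\leq\F$. So the agent believes that she is unaware of something only when she is not. The theorem also extends to the unawareness of other people.

\begin{corollary}\label{Interactive} Let agent $j$'s model be as in Theorem \ref{StandardThm}, with full awareness event $\F_j$. Let $A_i$ be a second operator on the same events satisfying Definition \ref{Alg}.2. Suppose that $A_iz_n=1$ for all outcomes of the lottery, and that $A_iA_ja=A_ia$ and $A_ia\leq A_iK_ja$ for all $a$. Then $A_i\neg\F_j\leq A_ia$ for all $a$.
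\end{corollary}

\begin{proof} Fix distinct outcomes $z$ and $z'$. Let $v=A_ja$ and $e=(z\sqcap\F_j)\sqcup(z'\sqcap v)$. By Theorem \ref{StandardThm}, $\F_j$ is the least value of $A_j$, so $A_je=\F_j$ by Lemma \ref{Basic}.5. Since $\neg z'\sqcup e=\neg z'\sqcup v$, Lemma \ref{Basic}.3 gives
\[A_i\neg\F_j=A_iA_je=A_ie\leq A_i(\neg z'\sqcup v)\leq A_iK_j(\neg z'\sqcup v)=A_iv=A_ia.\qedhere\]
\end{proof}

Thus only a fully aware agent can know that someone else is not fully aware.

\subsection{Partial-state spaces}

We now drop the assumptions that the algebra is atomic and that awareness is completely closed, and we add Nontrivial Plausibility. By Lemma \ref{Duality}, the next theorem applies to every plausible full possibility frame with a lottery.

\begin{theorem}\label{UltraThm} Suppose a plausible full awareness algebra $(\mathbb{B},L,A)$ has a lottery of size $\lambda$ and admits awareness of unawareness. Then:
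\begin{enumerate}
\item $\F=0$;
\item some set of cardinality at most $|\mathbb{B}|$ carries a nonprincipal ultrafilter closed under intersections of $\lambda$ sets.
\end{enumerate}
\end{theorem}

Part 1 says that the agent can know that she is unaware of something only if this is the trivial event. For part 2, we list the members of $V$ and ask which is the first to be false. We show that for each set $Y$ of positions in the list, awareness of the event that the answer lies in $Y$ already determines whether it does. This yields the ultrafilter. Conversely, any such ultrafilter is enough.

\begin{theorem}\label{ConstructionThm} Let $\lambda\geq 2$, and suppose some nonprincipal ultrafilter is closed under intersections of $\lambda$ sets. Then there is a plausible full possibility frame, with a lottery of size $\lambda$ and completely closed awareness, in which $K\neg\F=\Omega$.
\end{theorem}

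\begin{corollary}\label{Final} $\,$
\begin{enumerate}
\item Among plausible full algebras with a lottery and completely closed awareness, some admit awareness of unawareness, but no atomic one does.
\item For infinite $\lambda$, some plausible full possibility frame with a lottery of size $\lambda$ admits awareness of unawareness if and only if there is a measurable cardinal greater than $\lambda$. Any such frame has at least as many possibilities as the least such cardinal.
\end{enumerate}
\end{corollary}

\begin{proof} For part 1, apply Theorem \ref{ConstructionThm} to $\lambda=2$ and a nonprincipal ultrafilter on $\mathbb{N}$, and then apply Theorem \ref{StandardThm}.1.

For part 2, a measurable cardinal greater than $\lambda$ supplies the hypothesis of Theorem \ref{ConstructionThm}. Conversely, let $\mathcal{U}$ be the ultrafilter from Theorem \ref{UltraThm}. Let $\kappa$ be least such that its underlying set can be partitioned into $\kappa$ sets outside $\mathcal{U}$. Then $\lambda<\kappa\leq|\mathbb{B}|$, and $\mathcal{U}$ is closed under intersections of fewer than $\kappa$ sets. The image of $\mathcal{U}$ on the set of cells of such a partition shows that $\kappa$ is measurable. Finally, $\kappa\leq|\mathbb{B}|\leq 2^{|\Omega|}$ and $\kappa$ is inaccessible, so $\kappa\leq|\Omega|$.
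\end{proof}

Part 1 shows that partial states add expressive power even for agents whose awareness is closed under arbitrary conjunctions. For those agents, passing from atomic to arbitrary complete algebras turns an impossibility into a possibility. Without that closure assumption there are also atomic examples (Remark \ref{AtomicRemark}), to which Theorem \ref{UltraThm} still applies.

\section{Conclusion}\label{Conclusion}

The theorem of Dekel et al.\ is usually taken to show that standard state spaces leave no room for unawareness. Theorem \ref{HMSThm} shows that once Plausibility is waived for unknowable events, they have room for every HMS structure. What they exclude, by Theorem \ref{StandardThm}, is awareness of unawareness. Full partial-state spaces can represent it, but by Corollary \ref{Final}, in the presence of an infinite lottery they need a measurable cardinal to do so plausibly. A modeler who wants this phenomenon in a finite model with a lottery, or a standard Borel model with an infinite one, must therefore give up AU Introspection, Closure, Transparency, or Definition \ref{Alg} itself. Holliday (2025a) already expresses doubts about the inclusion $AAa\leq Aa$, and our results can be read as supporting them.

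Three questions remain open. First, Theorem \ref{UltraThm} uses Nontrivial Plausibility, while Theorem \ref{StandardThm} does not. We do not know what set-theoretic assumption, if any, is needed for an introspective full frame with an infinite lottery to admit awareness of unawareness. Second, Corollary \ref{Interactive} does not address the comparative statement $\exists p\,(A_jp\wedge U_ip)$, which matters for delegation to experts. Third, it would be useful to extend Theorem \ref{HMSThm} to type spaces with probabilistic beliefs, so that results on trade and equilibrium under unawareness could be stated over a single $\sigma$-algebra.

\appendix

\section{Proofs}\label{Proofs}

Bold type marks the places where the hypotheses enter.

\begin{proof}[Proof of Lemma \ref{Duality}] Holliday (2025a, Lemmas 3.4 and 3.10 and Proposition 4.3) shows that in a full possibility frame, $\mathcal{RO}$ is closed under $A$ and $L$, and $A$ satisfies Definition \ref{Alg}.2. By its definition, $L$ preserves arbitrary intersections and satisfies $LE\subseteq E$.

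For the converse, we add awareness to a construction from Holliday (2025b). Given a full algebra, let $\Omega=\mathbb{B}\setminus\{0\}$, ordered by $\leq$. The map $b\mapsto\widehat{b}=\{\omega\in\Omega\mid\omega\leq b\}$ is a Boolean isomorphism onto $\mathcal{RO}$ (Holliday 2025a, Theorem 2.3). Let $f(\omega)=\bigsqcap\{b\mid\omega\leq Lb\}$. Since $L$ \textbf{preserves arbitrary meets}, $\omega\leq Lb$ if and only if $f(\omega)\leq b$. Define
\[\mathcal{A}(\omega)=\{\nu\in\Omega\mid\omega\leq A\nu\}\qquad\mbox{and}\qquad\mathcal{K}(\omega)=\widehat{f(\omega)}.\]
Conditions 1, 2, and 4 of Definition \ref{Frame} are immediate, and $L\widehat{b}=\widehat{Lb}$. For condition 5, if $\nu\in\mathcal{K}(\omega)$, then $\omega'=\omega\sqcap\neg L\neg\nu$ is nonzero. For nonzero $\omega''\leq\omega'$, we have $\omega''\not\leq L\neg\nu$, so we may take $\nu'=f(\omega'')\sqcap\nu$.

Since $\max(\widehat{b}\cap\dn\nu)=\{b\sqcap\nu\}\setminus\{0\}$ and $A0=1$, we have
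\[\max(\widehat{b}\cap\dn\nu)\subseteq\mathcal{A}(\omega)\quad\mbox{if and only if}\quad\omega\leq A(b\sqcap\nu).\]
Condition 3 follows from the closure of awareness under joins. The inclusion $\widehat{Ab}\subseteq A\widehat{b}$ follows from $Ab\sqcap A\nu\leq A(b\sqcap\nu)\sqcap A(\neg b\sqcap\nu)$. For the reverse inclusion, take $\omega'=\omega$ and $\nu=1$ in the definition of $A\widehat{b}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{HMSThm}] For each space $S$, define $r_S:\Omega\to\Omega$ by $r_S(\omega)=\omega_{S\wedge S(\omega)}$. Then $r_S\circ r_T=r_{S\wedge T}$, and the top space gives the identity map. We first claim that
\begin{equation}S_i(r_S\omega)=S\wedge S_i(\omega)\qquad\mbox{and}\qquad\Pi_i(r_S\omega)=r_S[\Pi_i(\omega)].\label{Commute}\end{equation}
Since $S_i(\omega)\preceq S(\omega)$, we may replace $S$ by $S\wedge S(\omega)$ and assume $S\preceq S(\omega)$. Let $M=S\wedge S_i(\omega)$. By \textbf{preservation of knowledge}, $\Pi_i(\omega_M)=\Pi_i(\omega)_M$, so $S_i(\omega_M)=M$. Applying \textbf{preservation of ignorance} twice gives $M=S_i(\omega_M)\preceq S_i(\omega_S)\preceq S_i(\omega)$. By \textbf{confinement}, $S_i(\omega_S)\preceq S$. Hence $S_i(\omega_S)=M$. Preservation of knowledge at $\omega_S$ now gives $\Pi_i(\omega_S)=\Pi_i(\omega_M)=\Pi_i(\omega)_M=r_S[\Pi_i(\omega)]$, which proves (\ref{Commute}).

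For $E\subseteq\Omega$, let $\Inv(E)=\{S\mid r_S^{-1}[E]=E\}$. This set contains the top space. Since $r_S\circ r_T=r_{S\wedge T}$, it is upward closed and closed under binary meets. Thus $S\wedge T\in\Inv(E)$ if and only if $S,T\in\Inv(E)$. Define
\[\mathcal{K}_i(\omega)=\{\nu\mid\Pi_i(\nu)=\Pi_i(\omega)\}\qquad\mbox{and}\qquad\nu\approx^i_\omega\nu'\;\mbox{ if and only if }\;r_{S_i(\omega)}\nu=r_{S_i(\omega)}\nu'.\]
We claim that
\begin{equation}A_iE=\{\omega\mid S_i(\omega)\in\Inv(E)\}\qquad\mbox{and}\qquad K_iE=\{\omega\in A_iE\mid\Pi_i(\omega)\subseteq E\}.\label{Ops}\end{equation}
The first equation holds because each $r_S$ is idempotent. In the second, the inclusion $\subseteq$ holds because $\Pi_i(\omega)\subseteq\mathcal{K}_i(\omega)$ by \textbf{stationarity}. For $\supseteq$, suppose $\omega\in A_iE$ and $\Pi_i(\omega)\subseteq E$, and let $\nu\in\mathcal{K}_i(\omega)$. By \textbf{generalized reflexivity}, $r_{S_i(\omega)}\nu\in\Pi_i(\nu)=\Pi_i(\omega)\subseteq E$. Since $S_i(\omega)\in\Inv(E)$, we have $\nu\in E$.

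For part 1, let $\varnothing\neq D\subseteq S$. If $S\preceq T$, then $r_T\omega\in D^\uparrow$ if and only if $\omega\in D^\uparrow$. If $S\not\preceq T$, then $r_T$ sends the elements of $D$ outside $D^\uparrow$. Hence $\Inv(D^\uparrow)=\{T\mid S\preceq T\}$. Since $\Pi_i(\omega)\subseteq D^\uparrow$ implies $S\preceq S_i(\omega)$, part 1 follows from (\ref{Ops}).

For part 2, let $X$ be either $A_jE$ or $K_jE$. By (\ref{Commute}) and (\ref{Ops}),
\[r_S^{-1}[X]=\begin{cases}X&\mbox{if }S\in\Inv(E),\\ \varnothing&\mbox{otherwise.}\end{cases}\]
Therefore, if $X\neq\varnothing$, then $\Inv(X)=\Inv(E)$ and hence $A_iX=A_iE$. Since the structure is \textbf{anchored}, $A_jE$ is never empty. This proves part 2.

For part 3, AU Introspection and Closure follow from part 2 and $A_i\varnothing=\Omega$. By (\ref{Ops}), $A_iE$ and $K_iE$ are unions of cells of $\mathcal{K}_i$. This gives Transparency, and it gives $K_i\neg K_iE=\neg K_iE\cap A_iK_iE$. If $K_iE\neq\varnothing$, then by part 2 the last set equals $A_iE\setminus K_iE$. Hence $A_iE=K_iE\cup K_i\neg K_iE$, which implies Nontrivial Plausibility.
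\end{proof}

\begin{proof}[Proof of Theorem \ref{StandardThm}] In each case, it suffices to show that $V$ has a least element.

For part 2, let $G_0,G_1,\dots$ generate $\Sigma$, and let $E=\bigcup_n(z_n\cap AG_n)$. By Lemma \ref{Basic}.4, $AE\subseteq\bigcap_nAG_n=\F$. So $AE$ is the least element of $V$.

For part 1, suppose $V$ has no least element. Then every member of $V$ properly includes $\F$. Let $X=A\F\setminus\F$, and call a subset of $X$ \textit{cofinal} if it meets every member of $V$. By Lemma \ref{Basic}.5, $V$ is closed under finite intersections. Hence $X$ is cofinal, since $w\cap A\F$ properly includes $\F$ for each $w\in V$. Moreover, no finite set is cofinal, since each state in $X$ lies outside some member of $V$. Let $\mu$ be the least cardinality of a cofinal set, so $\mu$ is infinite. Fix a cofinal set $\{\omega_\xi\mid\xi<\mu\}$.

For $\omega\in X$, let $C_\omega$ be the set of all $\nu\in X$ whose $\approx_\omega$-class has more than one element. We claim that $C_\omega$ is cofinal. Given $w\in V$, choose $v\in V$ with $v\subseteq w\cap A\F$ and $\omega\notin v$. By \textbf{AU Introspection}, $\omega\notin Av$. Since the model is \textbf{partitional}, there are $\nu\approx_\omega\nu'$ with $\nu\in v$ and $\nu'\notin v$. Then $\nu'\notin\F$, as $\F\subseteq v$. Since $\omega\in A\F$, the set $\F$ is a union of $\approx_\omega$-classes, so $\nu\notin\F$ as well. Hence $\nu\in C_\omega\cap w$. This proves the claim, and it follows that $|C_\omega|\geq\mu$.

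We now color states red or blue by recursion on $\xi<\mu$, coloring at most two at each stage. At stage $\xi$, fewer than $\mu$ states have been colored. Choose an uncolored $\nu\in C_{\omega_\xi}$ and a state $\nu'\neq\nu$ with $\nu\approx_{\omega_\xi}\nu'$. Color $\nu'$ red if it is not yet colored, and give $\nu$ the color opposite to that of $\nu'$.

Let $E$ be the set of red states at the end. For each $\xi$, the set $E$ splits a class of $\approx_{\omega_\xi}$, so $\omega_\xi\notin AE$. Since $AE\in V$, this contradicts the cofinality of $\{\omega_\xi\mid\xi<\mu\}$.
\end{proof}

The next lemma is the only place where Theorem \ref{UltraThm} uses Nontrivial Plausibility.

\begin{lemma}\label{Key} In a plausible algebra with a lottery, let $b,v\in V$, and let $d$ be a transparent event with $b\leq Ad$. If $0\neq b\sqcap d\leq v$, then $b\leq v$.
\end{lemma}

\begin{proof} Let $h=b\sqcap d$. Then $h$ is transparent, and $h\leq b\leq Ab\sqcap Ad\leq Ah$. So it suffices to show that $Ah\leq v$.

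Let $z$ be an outcome of the \textbf{lottery}, and let $y$ be either $z$ or $\neg z$. Then $Ay=1$. Also $Ly=0$, since $y$ is disjoint from some outcome. Put
\[e=h\sqcup(y\sqcap\neg v).\]
By Lemma \ref{Basic}.2, $Le=h$. Since $h\leq v=Av$, we have $h\leq Ah\sqcap Ay\sqcap Av\leq Ae$. Hence $Ke=h\neq 0$, and \textbf{Nontrivial Plausibility} gives $K\neg h\leq Ae$. Since $h$ is transparent, $K\neg h=\neg h\sqcap Ah$. Together with $h\leq Ae$, this yields $Ah\leq Ae$.

Now $e\sqcap\neg h=y\sqcap\neg v$, because $h\leq v$. Hence $Ah\leq A(y\sqcap\neg v)$. As this holds for both choices of $y$, we conclude that $Ah\leq A\neg v=v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{UltraThm}] Since the algebra is \textbf{full}, the transparent events form a complete subalgebra. By \textbf{Transparency}, it includes $V$ and hence contains $\F$.

For part 1, suppose $\F\neq 0$. Apply Lemma \ref{Key} with $b=A\F$ and $d=\F$. Since $b\sqcap d=\F\leq v$ for all $v\in V$, we obtain $A\F\leq v$ for all $v\in V$. Hence $A\F=\F$, contrary to hypothesis.

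For part 2, enumerate $V$ as $\{v_\alpha\mid\alpha<\theta\}$, where $\theta=|V|$, and let
\[d_\alpha=\neg v_\alpha\sqcap\bigsqcap_{\beta<\alpha}v_\beta.\]
These events are transparent and pairwise disjoint. By part 1, for each $x\neq 0$ there is a least $\alpha$ with $x\not\leq v_\alpha$, and for this $\alpha$,
\begin{equation}0\neq x\sqcap\neg v_\alpha\leq d_\alpha.\label{First}\end{equation}
Hence $\bigsqcup_\alpha d_\alpha=1$. It follows that $Y\mapsto d_Y=\bigsqcup_{\alpha\in Y}d_\alpha$ is a complete Boolean homomorphism from $\wp(\theta)$ into the transparent events. Define
\[\mathcal{U}=\{Y\subseteq\theta\mid v\leq d_Y\mbox{ for some }v\in V\}.\]
This is a proper filter, by parts 1 and 5 of Lemma \ref{Basic}. It contains $\theta\setminus\{\alpha\}$ for each $\alpha$, since $v_\alpha\leq\neg d_\alpha$.

To see that $\mathcal{U}$ is an ultrafilter, let $Y\subseteq\theta$ and $b=Ad_Y=Ad_{\theta\setminus Y}$. Since $b\neq 0$, there is a least $\alpha$ with $b\not\leq v_\alpha$. Exchanging $Y$ with its complement if necessary, assume $\alpha\notin Y$. By (\ref{First}), $b\sqcap d_Y\sqcap\neg v_\alpha\leq d_Y\sqcap d_\alpha=0$, so $b\sqcap d_Y\leq v_\alpha$. If $b\sqcap d_Y$ were nonzero, Lemma \ref{Key} would give $b\leq v_\alpha$, contrary to the choice of $\alpha$. Hence $b\leq d_{\theta\setminus Y}$, so $\theta\setminus Y\in\mathcal{U}$.

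Finally, let $(z_n)_{n\in N}$ be the \textbf{lottery of size $\lambda$}, and suppose $Y_n\in\mathcal{U}$ for each $n\in N$. Choose $w_n\in V$ with $w_n\leq d_{Y_n}$, and let $e=\bigsqcup_n(z_n\sqcap w_n)$. By Lemma \ref{Basic}.4,
\[Ae\leq\bigsqcap_nw_n\leq\bigsqcap_nd_{Y_n}=d_{\bigcap_nY_n}.\]
Hence $\bigcap_nY_n\in\mathcal{U}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ConstructionThm}] Let $\mathcal{U}$ be a nonprincipal ultrafilter on $I$ that is closed under intersections of $\lambda$ sets. We say ``for most $i$'' to mean for all $i$ in some member of $\mathcal{U}$.

\textit{Step 1: a complete Boolean algebra.} Let $I^{<\omega}$ be the set of finite sequences from $I$, with empty sequence $\varepsilon$. Write $si$ for the result of appending $i$ to $s$. Call $X\subseteq I^{<\omega}$ \textit{open} if $s\in X$ implies that $si\in X$ for most $i$. Call it \textit{closed} if the converse implication holds for every $s$, and \textit{stable} if it is both open and closed. Since $\mathcal{U}$ is an \textbf{ultrafilter}, the stable sets form an algebra of sets $\mathbb{B}_0$.

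Unions of open sets are open, so every set $C$ has a largest open subset $\mathrm{int}(C)$. If $C$ is closed, then $\mathrm{int}(C)$ is stable. For if $si\in\mathrm{int}(C)$ for most $i$, then $s\in C$ and $\mathrm{int}(C)\cup\{s\}$ is open, so $s\in\mathrm{int}(C)$. Since intersections of closed sets are closed, $\mathbb{B}_0$ is complete, with
\[\bigsqcap_jX_j=\mathrm{int}\Big(\bigcap_jX_j\Big).\]
By the \textbf{closure of $\mathcal{U}$ under intersections}, an intersection of $\lambda$ stable sets is already stable.

\textit{Step 2: an awareness operator.} Count $s$ and $\varepsilon$ among the suffixes of $s$. For $X\in\mathbb{B}_0$, let
\[A_0X=\{s\mid X\mbox{ contains all suffixes of }s\mbox{ or none}\}.\]
We check that $A_0X$ is stable. Since $A_0X=A_0\neg X$, we may assume $\varepsilon\in X$. Then $s\in A_0X$ if and only if each suffix $u$ of $s$ is in $X$. Since $X$ is stable and $s$ has finitely many suffixes, this holds if and only if, for most $i$, we have $ui\in X$ for every suffix $u$ of $s$. The suffixes of $si$ are these sequences $ui$ together with $\varepsilon$. So the last condition says that $si\in A_0X$ for most $i$, as required.

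Clearly $A_0$ satisfies Definition \ref{Alg}.2. Let $V_0$ be the family of stable sets that contain $\varepsilon$ and are closed under suffixes. Then:
\begin{enumerate}
\item[(i)] $A_0X\in V_0$ for all $X\in\mathbb{B}_0$, and $A_0v=v$ for all $v\in V_0$;
\item[(ii)] $A_0X\leq X$ or $A_0X\leq\neg X$;
\item[(iii)] $V_0$ is closed under meets of $\lambda$ elements;
\item[(iv)] $\bigsqcap V_0=0$.
\end{enumerate}
Properties (i) and (ii) follow from the definition of $A_0$, and (iii) follows from the last sentence of Step 1. For (iv), since $\mathcal{U}$ is \textbf{nonprincipal}, the set of sequences in which a given $i$ does not occur belongs to $V_0$. The intersection of these sets is $\{\varepsilon\}$, whose interior is empty.

We also claim that $A_0$ is completely closed. Let $w=\bigsqcap_jA_0X_j$, and let $w'$ be the set of suffixes of members of $w$. If $u$ is a suffix of $s\in w$, then for most $i$, $ui$ is a suffix of $si\in w$. So $w'$ is open. It is included in each $A_0X_j$, since those sets are closed under suffixes. Hence $w'\subseteq w$, so $w$ is closed under suffixes. By (ii), each $X_j$ either includes $w$ or is disjoint from it, so the same is true of $\bigsqcap_jX_j$. Therefore $w\subseteq A_0\bigsqcap_jX_j$.

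\textit{Step 3: adding the lottery.} Let $|N|=\lambda$, and let $\mathbb{B}$ be the product algebra $\mathbb{B}_0^N$. For $X\in\mathbb{B}_0$, write $X^*$ for the constant family with value $X$. For $a=(X_n)_{n\in N}$, define
\[La=\Big(\bigsqcap_nX_n\Big)^*\qquad\mbox{and}\qquad Aa=\Big(\bigsqcap_nA_0X_n\Big)^*.\]
Since meets commute with meets, $(\mathbb{B},L,A)$ is a full awareness algebra, and $A$ inherits complete closure from $A_0$. Constant families are transparent, so Transparency holds. By (i) and (iii), the values of $A$ are exactly the elements $v^*$ with $v\in V_0$, and $Av^*=v^*$. Thus $AAa=Aa$, which gives AU Introspection and the first half of Closure.

By (ii), each $X_n\sqcap A_0X_n$ is either $A_0X_n$ or $0$. Hence $Ka$ is either $Aa$ or $0$. It follows that $AKa$ is either $Aa$ or $1$, which gives the second half of Closure. If $Ka\neq 0$, then $K\neg Ka\leq AKa=Aa$, which gives Nontrivial Plausibility.

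Let $z_n$ have value $1$ at coordinate $n$ and $0$ elsewhere. Then $Az_n=1$ and $L\neg z_n=0$, so $(z_n)_{n\in N}$ is a lottery of size $\lambda$. By (iv), $\F=0$, so $K\neg\F=K1=1$. Lemma \ref{Duality} now yields the desired frame.
\end{proof}

\begin{remark}\label{AtomicRemark} Apart from complete closure, Step 3 uses only the completeness of $\mathbb{B}_0$, Definition \ref{Alg}.2, and (i)--(iv). These also hold if $\mathbb{B}_0=\wp(I)$, $V_0=\mathcal{U}$, and $A_0X$ is whichever of $X$ and $I\setminus X$ belongs to $\mathcal{U}$. This gives a plausible algebra on $\wp(I\times N)$ with a lottery and with $K\neg\F=1$. Its awareness operator is not given by partitions, so that assumption cannot be dropped from Theorem \ref{StandardThm}.1.
\end{remark}

\section*{References}

\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

G.~Belardinelli and R.~K.~Rendsvig (2021). Awareness logic: Kripke lattices as a middle ground between syntactic and semantic models. arXiv:2106.12868.

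G.~Belardinelli and B.~C.~Schipper (2023). Implicit knowledge in unawareness structures. arXiv:2311.03608.

G.~Bezhanishvili, N.~Bezhanishvili, J.~Lucero-Bryan, and J.~van Mill (2021). Characterizing existence of a measurable cardinal via modal logic. \textit{Journal of Symbolic Logic} 86, 162--177.

E.~Dekel, B.~L.~Lipman, and A.~Rustichini (1998). Standard state-space models preclude unawareness. \textit{Econometrica} 66, 159--173.

Y.~Ding and W.~H.~Holliday (2020). Another problem in possible world semantics. \textit{Advances in Modal Logic} 13, 149--168.

A.~Dow, A.~V.~Gubbi, and A.~Szyma\'nski (1988). Rigid Stone spaces within ZFC. \textit{Proceedings of the American Mathematical Society} 102, 745--748.

R.~Fagin and J.~Y.~Halpern (1988). Belief, awareness, and limited reasoning. \textit{Artificial Intelligence} 34, 39--76.

P.~Fritz and H.~Lederman (2015). Standard state space models of unawareness. \textit{Proceedings of TARK 2015}. arXiv:1606.07520.

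S.~Fukuda (2021). Unawareness without AU Introspection. \textit{Journal of Mathematical Economics} 94.

J.~Y.~Halpern and L.~C.~R\^ego (2008). Interactive unawareness revisited. \textit{Games and Economic Behavior} 62, 232--262.

J.~Y.~Halpern and L.~C.~R\^ego (2009). Reasoning about knowledge of unawareness. \textit{Games and Economic Behavior} 67, 503--525.

J.~Y.~Halpern and L.~C.~R\^ego (2013). Reasoning about knowledge of unawareness revisited. \textit{Mathematical Social Sciences} 65, 73--84.

A.~Heifetz, M.~Meier, and B.~C.~Schipper (2006). Interactive unawareness. \textit{Journal of Economic Theory} 130, 78--94.

A.~Heifetz, M.~Meier, and B.~C.~Schipper (2008). A canonical model for interactive unawareness. \textit{Games and Economic Behavior} 62, 304--324.

W.~H.~Holliday (2025a). A partial-state space model of unawareness. \textit{Journal of Mathematical Economics}. arXiv:2412.00897.

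W.~H.~Holliday (2025b). Possibility frames and forcing for modal logic. \textit{Australasian Journal of Logic} 22, 44--288.

T.~Jech (2003). \textit{Set Theory}, third edition. Springer.

D.~Kaplan (1995). A problem in possible-world semantics. In \textit{Modality, Morality, and Belief}, 41--52. Cambridge University Press.

A.~P.~Kirman and D.~Sondermann (1972). Arrow's theorem, many agents, and invisible dictators. \textit{Journal of Economic Theory} 5, 267--277.

S.~Modica and A.~Rustichini (1994). Awareness and partitional information structures. \textit{Theory and Decision} 37, 107--124.

A.~A.~T.~Rathke (2026). Knowing that you do not know everything. arXiv:2604.15264.

B.~C.~Schipper (2022). Interactive awareness of unawareness. Working paper, University of California, Davis.

\endgroup

\end{document}
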